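\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{mainT}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Mob}{\mbox{\rm M\"ob}}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ran}{ran}

\title{Homogeneous operators and the Kreiss condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ces\`aro means of a Kreiss bounded operator grow at most logarithmically, and on a general Banach space this rate is attained. We prove that on a Hilbert space, and on every super-reflexive space, they converge strongly, and that the Kreiss condition is equivalent to the uniform Kreiss condition. The proof passes to a homogeneous operator and uses its associated representation of the M\"obius group to obtain a recursion for the norms in the functional calculus. A family of $2$-by-$2$ block operators then shows that these conclusions characterize super-reflexivity.
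\end{abstract}

\maketitle

\section{Introduction}
We write $\D$ for the open unit disc, $\mathbb T$ for its boundary and $\Mob$ for the group of maps $e^{i\theta}\phi_a$, where $\theta\in\mathbb R$, $a\in\D$ and $\phi_a(z)=\frac{z-a}{1-\bar az}$. Banach spaces are complex and non-zero. Operators other than semigroup generators are bounded.

\begin{defn}
An operator $T$ with spectrum in $\overline\D$ is \emph{Kreiss bounded}, with constant $K\geq1$, if
$$\|(\zeta-T)^{-1}\|\leq \frac{K}{|\zeta|-1},\qquad |\zeta|>1.$$
It is \emph{uniformly Kreiss bounded} if the partial sums $\sum_{k=0}^n\zeta^{-k-1}T^k$ satisfy an estimate of the same form, with a constant independent of $n$. It is \emph{mean ergodic} if the Ces\`aro means $\frac1{n+1}\sum_{k=0}^nT^k$ converge strongly.
\end{defn}

Strikwerda and Wade showed that the Kreiss condition amounts to a uniform bound for the second order Ces\`aro means of the operators $e^{i\theta}T$. For the ordinary means it gives $O(\log n)$, and on a general Banach space nothing better, see \cite{SW,AS}. A uniform bound for the ordinary means of $e^{i\theta}T$ is equivalent to the uniform Kreiss condition \cite{MSZ}.

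On a Hilbert space, uniformly Kreiss bounded operators are mean ergodic \cite{BBMP}, while Kreiss bounded operators satisfy $\|T^n\|=O(n/\sqrt{\log n})$ \cite{BoM,CCEL}. Recently, Arnold \cite{Ar} improved this to $O(n^{1-\varepsilon})$, on Hilbert spaces and on UMD spaces; see also \cite{CLR}. Here $\varepsilon$ must depend on $T$ \cite{STW,BoM}. These estimates for the powers do not bound the means, and they leave the following question.

\medskip
\emph{Is every Kreiss bounded operator on a Hilbert space uniformly Kreiss bounded? Is it mean ergodic?}
\medskip

To our knowledge this has remained open. We answer both parts affirmatively, on every super-reflexive space. The answer comes from the estimate
$$\|p(T)\|\leq C n^{1/q}\|p\|_{L^q(\mathbb T)},\qquad \deg p\leq n,$$
which is classical for $q=1$ and which we prove for some $q>1$. The choice $p=z^n$ extends Arnold's theorem from UMD spaces to the strictly larger class of super-reflexive spaces.

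Our argument has a formal resemblance to the way Hazra \cite{Ha}, following Bagchi and Misra \cite{BM2}, classifies the homogeneous $2$-shifts. He treats the identity $\phi(T)=U(\phi)^{-1}TU(\phi)$, where $U$ is the associated representation, as an equation for $T$. The rotations split the space into orthogonal pieces, and the remaining elements of $\Mob$ yield two-term recursions which determine the operator. Every Kreiss bounded operator is a direct summand of one satisfying this identity. Its representation has infinite multiplicities, so we do not try to solve for $T$. We use the identity instead to obtain a two-term recursive inequality for the norms $\|F(T)\|$, by means of approximate eigenvectors and uniform convexity. This is carried out in Section 3 and applied in Section 4. In Section 5, the block matrices studied by Kor\'anyi \cite{Ko} and Hazra provide the converse.

Several ideas are borrowed. Gaining a fixed factor from uniform convexity at each scale is the method of Gurarii--Gurarii and James for Schauder bases \cite{GG,Ja}. In the setting of the Kreiss condition it goes back to McCarthy and Schwartz \cite{MS}, and Nikolski \cite{Ni} used it for matrices with unimodular spectrum. We also use Dyn'kin's non-holomorphic extensions \cite{Dy}, Vitushkin's localization operator (see \cite{Ga}) and Hersch's normalization of a measure by a M\"obius map \cite{He}. The results are gathered into a single Theorem in Section 6.

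\section{Preliminaries}
We begin with the link between the Kreiss condition and the M\"obius group, which is due to Shields \cite{Sh}.

\begin{lem}\label{shields}
Let $T$ have spectrum in $\overline\D$.
\begin{enumerate}
\item[(a)] If $T$ is Kreiss bounded with constant $K$, then $\|\phi(T)\|\leq1+8K^2$ for all $\phi\in\Mob$.
\item[(b)] If $M\geq1$ and $\|\phi(T)\|\leq M$ for all $\phi\in\Mob$, then $T$ is Kreiss bounded with constant $M$.
\end{enumerate}
\end{lem}

\begin{proof}
The Kreiss condition says that $\|(I-\bar aT)^{-1}\|\leq K/(1-|a|)$ for $a\in\D$. It implies $\|T\|\leq4K$, by the Cauchy formula on $|\zeta|=2$. Now (a) and (b) follow, respectively, from
\begin{gather*}
\phi_a(T)=-aI+(1-|a|^2)T(I-\bar aT)^{-1},\\
(1-|a|^2)(I-\bar aT)^{-1}=I+\bar a\phi_a(T).\qedhere
\end{gather*}
\end{proof}

\begin{defn}
An operator $T$ on a Banach space, with spectrum in $\overline\D$, is \emph{homogeneous} if there are invertible isometries $U(\phi)$ such that
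\begin{equation}\label{cov}
\phi(T)=U(\phi)^{-1}TU(\phi),\qquad\phi\in\Mob.
\end{equation}
When $U$ is a representation, it is said to be \emph{associated} with $T$. We assume neither continuity of $U$ nor separability of the space.
\end{defn}

\begin{prop}\label{envelope}
Let $T$ be Kreiss bounded on $X$ with constant $K$. Define $\widehat T$ on $\ell^2(\Mob;X)$ by $(\widehat Tu)(\psi)=\psi(T)u(\psi)$. Then $\widehat T$ is homogeneous, $\|\widehat T\|\leq1+8K^2$, and $T$ is a direct summand of $\widehat T$.
\end{prop}

\begin{proof}
By Lemma \ref{shields}, each $\psi(T)$ has norm at most $1+8K^2$ and is Kreiss bounded with this constant. So $\widehat T$ is bounded and has spectrum in $\overline\D$. The regular representation $(U(\phi)u)(\psi)=u(\phi^{-1}\circ\psi)$ satisfies \eqref{cov} for $\widehat T$. The coordinate $\psi=\mathrm{id}$ gives $T$.
\end{proof}

The modulus of convexity of $X$ is
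$$\delta_X(s)=\inf\big\{1-\tfrac12\|u+v\| : \|u\|\leq1,\ \|v\|\leq1,\ \|u-v\|\geq s\big\},$$
and $X$ is \emph{uniformly convex} if $\delta_X(s)>0$ for $0<s\leq2$. A space $Z$ is finitely representable in $X$ if its finite dimensional subspaces embed in $X$ with distortion arbitrarily close to $1$. The space $X$ is \emph{super-reflexive} if every such $Z$ is reflexive. Hilbert spaces and the spaces $L^p$, $1<p<\infty$, are examples. We need three classical facts.

\begin{thm}\label{known}
\begin{enumerate}
\item[(a)] {\rm\cite{En}} A Banach space is super-reflexive if and only if it has an equivalent uniformly convex norm.
\item[(b)] {\rm\cite{Da}} If $X$ is uniformly convex, so is $\ell^2(X)$.
\item[(c)] {\rm\cite{Si,Pe}} If $Z$ is not reflexive, there are a bounded basic sequence $(e_i)_{i\geq1}$ in $Z$ and a functional $f\in Z^*$ with $f(e_i)=1$ for all $i$.
\end{enumerate}
\end{thm}

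Any two vectors of $\ell^2(\Mob;X)$ are supported on a countable set. Hence this space has the same modulus of convexity as $\ell^2(X)$.

\begin{defn}
Let $\E$ be the space of $C^\infty$ functions on the Riemann sphere which are holomorphic in a neighbourhood of $\overline\D$. For $F\in\E$, let $\|F\|_\infty$ be the supremum of $|F|$ over the \emph{whole sphere}, and let $\mu_F$ be the finite measure
$$d\mu_F(\zeta)=\frac{|\dbar F(\zeta)|}{|\zeta|^2-1}\,dA(\zeta),\qquad|\zeta|>1,$$
where $dA$ is area measure. Its total mass is denoted by $m(F)$.
\end{defn}

For $F\in\E$, the operator $F(T)$ is given by the usual holomorphic functional calculus. The values of $F$ away from the disc serve only to estimate it.

\begin{lem}\label{basic}
Let $T$ be homogeneous, with $\|T\|\leq M$ and $M\geq1$. Let $F\in\E$.
\begin{enumerate}
\item[(a)] If $\phi\in\Mob$ and $G=F\circ\phi^{-1}$, then $G\in\E$, $\|G\|_\infty=\|F\|_\infty$, $\|G(T)\|=\|F(T)\|$, and $\mu_G$ is the image of $\mu_F$ under $\phi$.
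\item[(b)] $\|F(T)\|\leq2M\|F\|_\infty+M\mu_F(\{1<|\zeta|<2\})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{cov}, $F(T)=G(\phi(T))=U(\phi)^{-1}G(T)U(\phi)$. The statement about the measures follows by a change of variables from $|\dbar F|=|(\dbar G)\circ\phi|\,|\phi'|$ and $|\phi(\zeta)|^2-1=|\phi'(\zeta)|(|\zeta|^2-1)$.

(b) By \eqref{cov} and Lemma \ref{shields}(b), $T$ is Kreiss bounded with constant $M$. Stokes' theorem gives
$$F(T)=\frac1{2\pi i}\int_{|\zeta|=2}F(\zeta)(\zeta-T)^{-1}d\zeta-\frac1\pi\int_{1<|\zeta|<2}\dbar F(\zeta)(\zeta-T)^{-1}dA(\zeta).$$
The resolvent has norm at most $M$ in the first integral, and at most $3M/(|\zeta|^2-1)$ in the second.
\end{proof}

\section{The recursion for a homogeneous operator}
Throughout this section, $T$ is a homogeneous operator on a uniformly convex space $X$, and $M\geq1$ is a bound for $\|T\|$. For $t>0$, put
$$\omega(t)=\sup\{\|F(T)\| : F\in\E,\ m(F)\leq1,\ \|F\|_\infty\leq t\}.$$
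The function $\omega$ is positive and non-decreasing, and $\omega(t)\leq M(2t+1)$ by Lemma \ref{basic}(b). Our aim is to show that it decays like a power of $t$ as $t\to0$.

\subsection{Approximate eigenvectors}
The following lemma is the only place where uniform convexity enters. Set
$$\gamma=\min\Big\{\frac14,\ \delta_X\Big(\frac1{20(M+3)}\Big)\Big\}.$$

\begin{lem}\label{convex}
Let $|\lambda|,|\lambda'|\leq3$ and $|\lambda-\lambda'|\geq\frac15$. Suppose that $\|u\|,\|v\|\leq1$, $\|(T-\lambda)u\|\leq\frac1{40}$ and $\|(T-\lambda')v\|\leq\frac1{40}$. Then $\|u+v\|\leq2(1-\gamma)$.
\end{lem}

\begin{proof}
If $\|u\|\leq\frac12$, then $\|u+v\|\leq\frac32$. Otherwise the vector
$$(T-\lambda')(u-v)=(\lambda-\lambda')u+(T-\lambda)u-(T-\lambda')v$$
has norm at least $\frac1{10}-\frac1{20}$. Therefore $\|u-v\|\geq\frac1{20(M+3)}$, and the definition of $\delta_X$ applies.
\end{proof}

\subsection{Localization}
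Let $\Omega=\{1\leq|\zeta|\leq3\}$, and let $D(\lambda,s)$ denote the open disc with centre $\lambda$ and radius $s$. Fix points $\lambda_1,\dots,\lambda_J\in\Omega$ such that the discs $\Delta_j=D(\lambda_j,\frac1{80})$ cover $\Omega$. Fix also smooth functions $\chi_0,\dots,\chi_J:\mathbb C\to[0,1]$ such that
\begin{itemize}
\item $\chi_0=1$ on $\{|\zeta|\leq2\}$ and $\chi_0$ has compact support in $D(0,3)$;
\item for $j\geq1$, $\chi_j=1$ on $\Delta_j$ and $\chi_j$ has compact support in $D(\lambda_j,\frac1{40})$.
\end{itemize}
For $F\in\E$, define
$$(L_jF)(z)=\frac1\pi\int_{\mathbb C}\frac{\chi_j(\zeta)\dbar F(\zeta)}{z-\zeta}\,dA(\zeta),\qquad0\leq j\leq J.$$

\begin{lem}\label{local}
The functions $L_jF$ and $zL_jF$ belong to $\E$, and $\dbar L_jF=\chi_j\dbar F$. There is an absolute constant $\Lambda\geq1$ such that
$$(3+|z|)\,|(L_jF)(z)|\leq\Lambda\|F\|_\infty,\qquad z\in\mathbb C,\ 0\leq j\leq J.$$
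\end{lem}

\begin{proof}
Since $\frac1{\pi z}$ is a fundamental solution of $\dbar$, the function $L_jF$ is smooth on $\mathbb C$ and $\dbar L_jF=\chi_j\dbar F$. Thus it is holomorphic near $\overline\D$ and near $\infty$, where it vanishes. This proves the first assertion. Writing $\chi_j\dbar F=\dbar(\chi_jF)-F\dbar\chi_j$, we obtain
$$(L_jF)(z)=\chi_j(z)F(z)-\frac1\pi\int_{\mathbb C}\frac{F(\zeta)\dbar\chi_j(\zeta)}{z-\zeta}\,dA(\zeta).$$
The estimate follows, because $\int|\dbar\chi_j(\zeta)|\,|z-\zeta|^{-1}dA(\zeta)$ is bounded in $z$ and is $O(1/|z|)$ at infinity.
\end{proof}

\subsection{Normalization by the M\"obius group}
The measure $\mu_F$ may be concentrated near a single point of $\mathbb T$, in which case the fixed functions $\chi_j$ cannot split it. Homogeneity allows us to spread it out first. Put $c=\frac1{10J}$.

\begin{lem}\label{balance}
Let $F\in\E$ and $m(F)=1$. There is $\phi\in\Mob$ such that the measure $\mu=\mu_{F\circ\phi^{-1}}$ has one of the following properties:
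\begin{enumerate}
\item[(I)] $\mu(\{|\zeta|>3\})\geq\frac1{10}$;
\item[(II)] $\mu(\Delta_j)\geq c$ and $\mu(\Delta_k)\geq c$ for some $j,k$ with $|\lambda_j-\lambda_k|\geq\frac15$.
\end{enumerate}
\end{lem}

\begin{proof}
The support of $\mu_F$ is at a positive distance from $\overline\D$. Hence
$$h(a)=\int\frac{1-\bar a\zeta}{\zeta-a}\,d\mu_F(\zeta)$$
is continuous on $\overline\D$. On $\mathbb T$ we have $h(a)=-\bar a$, which has non-zero winding number. So $h(a)=0$ for some $a\in\D$. Take $\phi=\phi_a$. By Lemma \ref{basic}(a), $\mu$ is a probability measure on $\{|\zeta|>1\}$ and
\begin{equation}\label{centre}
\int\zeta^{-1}\,d\mu(\zeta)=0.
\end{equation}

Suppose that (I) fails. Then $\mu(\Omega)>\frac9{10}$, so $\mu(\Delta_j)\geq c$ for some $j$. Put $D=D(\lambda_j,\frac14)$ and $\eta=\lambda_j/|\lambda_j|$. If $\zeta\in D$ and $|\zeta|>1$, then
$$\operatorname{Re}\frac\eta\zeta\geq\frac1{|\lambda_j|}-\frac{|\zeta-\lambda_j|}{|\zeta||\lambda_j|}\geq\frac3{4|\lambda_j|}\geq\frac14.$$
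Also $\operatorname{Re}(\eta/\zeta)\geq-1$ whenever $|\zeta|>1$. Thus \eqref{centre} gives $0\geq\frac14\mu(D)-(1-\mu(D))$, that is, $\mu(D)\leq\frac45$. It follows that $\mu(\Omega\setminus D)\geq\frac1{10}$, so $\mu(\Delta_k\setminus D)\geq c$ for some $k$. For this $k$ we have $|\lambda_j-\lambda_k|\geq\frac14-\frac1{80}\geq\frac15$.
\end{proof}

\subsection{The recursion}
Set
$$B=\frac{160\Lambda}c,\qquad\rho=1-2c\gamma.$$
Note that $B\geq1600\Lambda$ and $\frac{19}{20}\leq\rho<1$.

\begin{prop}\label{recursion}
For every $t>0$, we have $\omega(t)\leq\rho\,\omega(Bt)+8\Lambda Mt$.
\end{prop}

\begin{proof}
Write $w=\omega(Bt)$. Applying the definition of $\omega$ to $G/s$, we see that for $G\in\E$,
\begin{equation}\label{rule}
\|G\|_\infty\leq4\Lambda t,\quad m(G)\leq s,\quad s\geq\frac c{40}\qquad\Longrightarrow\qquad\|G(T)\|\leq sw.
\end{equation}
Let $m(F)\leq1$ and $\|F\|_\infty\leq t$. If $m(F)\leq\frac12$, then $\|F(T)\|\leq\frac12w$ by \eqref{rule}. Otherwise we replace $F$ by $F/m(F)$, which does not decrease $\|F(T)\|$. So it is enough to estimate $\|F(T)\|$ when
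$$m(F)=1,\qquad\|F\|_\infty\leq2t.$$
By Lemma \ref{basic}(a), composition with an element of $\Mob$ changes none of $m(F)$, $\|F\|_\infty$ and $\|F(T)\|$. We may therefore assume that $\mu_F$ itself satisfies (I) or (II) of Lemma \ref{balance}.

\smallskip
\noindent\textbf{Case I.} By Lemma \ref{local}, both $L_0F$ and $F-L_0F$ are bounded by $4\Lambda t$. Since $m(L_0F)=\int\chi_0\,d\mu_F\leq\frac9{10}$, \eqref{rule} gives $\|(L_0F)(T)\|\leq\frac9{10}w$. The function $F-L_0F$ is holomorphic on $D(0,2)$, so $\|(F-L_0F)(T)\|\leq8\Lambda Mt$ by Lemma \ref{basic}(b). Adding the two estimates settles this case.

\smallskip
\noindent\textbf{Case II.} Here $m(L_jF)\geq c$ and $m(L_kF)\geq c$. Choose $s_1,s_2\in(0,1]$ so that
$$F_1=s_1L_jF,\qquad F_2=s_2L_kF$$
satisfy $m(F_1)=m(F_2)=c$. Put
$$F_3=F-F_1-F_2,\qquad G_1=(z-\lambda_j)F_1,\qquad G_2=(z-\lambda_k)F_2.$$
By Lemma \ref{local}, these five functions are in $\E$ and are bounded by $4\Lambda t$.

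We have $\dbar F_3=(1-s_1\chi_j-s_2\chi_k)\dbar F$. The factor in brackets is non-negative, because $\chi_j$ and $\chi_k$ have disjoint supports. Hence $m(F_3)=1-2c$. Next, $\dbar G_1=(z-\lambda_j)\dbar F_1$, and $|z-\lambda_j|\leq\frac1{40}$ on the support of $\dbar F_1$. Hence $m(G_1)\leq\frac c{40}$, and likewise $m(G_2)\leq\frac c{40}$. Now \eqref{rule} yields
\begin{gather*}
\|F_1(T)\|\leq cw,\qquad\|F_2(T)\|\leq cw,\qquad\|F_3(T)\|\leq(1-2c)w,\\
\|(T-\lambda_j)F_1(T)\|\leq\frac{cw}{40},\qquad\|(T-\lambda_k)F_2(T)\|\leq\frac{cw}{40}.
\end{gather*}
If $x$ is a unit vector, Lemma \ref{convex} applies to $u=F_1(T)x/(cw)$ and $v=F_2(T)x/(cw)$. Consequently,
\[
\|F(T)x\|\leq2(1-\gamma)cw+(1-2c)w=\rho w.\qedhere
\]
\end{proof}

\begin{thm}\label{homog}
Define $\alpha\in(0,1)$ by $B^{\alpha-1}=\rho$. Then
$$\|F(T)\|\leq5M\,\|F\|_\infty^{1-\alpha}\big(\|F\|_\infty+m(F)\big)^\alpha,\qquad F\in\E.$$
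\end{thm}

\begin{proof}
Put $w_k=\rho^{-k}\omega(B^{-k})$. Then $w_0\leq3M$, and Proposition \ref{recursion} gives $w_k\leq w_{k-1}+8\Lambda M(\rho B)^{-k}$. Hence
$$w_k\leq3M+\frac{8\Lambda M}{\rho B-1}\leq4M,\qquad k\geq0.$$
If $B^{-k-1}<t\leq B^{-k}$, it follows that $\omega(t)\leq4M\rho^k\leq4M\rho^{-1}t^{1-\alpha}$. Thus $\omega(t)\leq5Mt^{1-\alpha}$ for $0<t\leq1$. Finally, if $F\neq0$ and $s=\|F\|_\infty+m(F)$, then $\|F(T)\|\leq s\,\omega(\|F\|_\infty/s)$.
\end{proof}

\section{The underlying space is super-reflexive}
In this section, $X$ is super-reflexive and $T$ is any Kreiss bounded operator on $X$, with constant $K$. The letter $C$ denotes constants which depend only on $X$, $K$ and the exponents $q$, $\beta$ introduced below. The norms $\|\cdot\|_{L^q}$ and all convolutions refer to normalized arc length on $\mathbb T$.

\begin{thm}\label{general}
There is $\alpha\in(0,1)$, depending only on $X$ and $K$, such that
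$$\|F(T)\|\leq C\,\|F\|_\infty^{1-\alpha}\big(\|F\|_\infty+m(F)\big)^\alpha,\qquad F\in\E.$$
\end{thm}

\begin{proof}
By Theorem \ref{known}(a) we may assume that $X$ is uniformly convex, at the cost of multiplying $K$ by a constant. Then $\ell^2(\Mob;X)$ is uniformly convex. Apply Theorem \ref{homog} to the operator $\widehat T$ of Proposition \ref{envelope}, and note that $\|F(T)\|\leq\|F(\widehat T)\|$.
\end{proof}

We keep this $\alpha$ for the rest of the section.

\subsection{Rational functions and polynomials}
The extensions needed here are constructed in the Appendix. With $\alpha=1$, the next result holds on every Banach space; see \cite{Vi}.

\begin{cor}\label{rational}
Let $n\geq1$. If $r$ is a rational function of degree at most $n$ with no poles in $\overline\D$, then
$$\|r(T)\|\leq Cn^\alpha\|r\|_{L^\infty}.$$
If $p$ is a polynomial of degree at most $n$, then
\begin{equation}\label{poly}
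\|p(T)\|\leq C\min\big\{n\|p\|_{L^1},\ \|p\|_{L^\infty}^{1-\alpha}(n\|p\|_{L^1})^\alpha\big\}.
\end{equation}
\end{cor}

\begin{proof}
Apply Theorem \ref{general} to the extension in Appendix A(I). For $r$, use \eqref{ext} and \eqref{massr}. For $p$, use \eqref{ext}, \eqref{massp} and the inequality $\|p\|_{L^\infty}\leq(n+1)\|p\|_{L^1}$.
\end{proof}

\begin{thm}\label{Lq}
Let $1<q<1/\alpha$. For every polynomial $p$ of degree at most $n$, $n\geq1$,
$$\|p(T)\|\leq Cn^{1/q}\|p\|_{L^q}.$$
\end{thm}

\begin{proof}
We use the standard dyadic kernels. Let $W_{-1}=0$ and $W_0=1+z$. For $j\geq1$, let $W_j$ be the polynomial whose $k$-th coefficient is $1$ at $k=2^j$, vanishes outside $(2^{j-1},2^{j+1})$, and is affine in $k$ on $[2^{j-1},2^j]$ and on $[2^j,2^{j+1}]$. It is a combination of two shifted Fej\'er kernels with coefficients $1$ and $\frac12$. Thus $\|W_j\|_{L^1}\leq\frac32$, and this is also true for $j=0$. We have $p=\sum_{j\geq0}W_j*p$, and $V_j=W_{j-1}+W_j+W_{j+1}$ satisfies $V_j*W_j=W_j$.

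Fix $j\geq0$. For $g\in L^1(\mathbb T)$, the function $V_j*g$ is a polynomial of degree at most $2^{j+2}$. Put $\Phi(g)=(V_j*g)(T)$. The map $\Phi$ is linear and continuous on $L^1(\mathbb T)$. If $|g|\leq h$ and $g$ vanishes outside a set of measure at most $2^{-j}s$, then \eqref{poly} and $\|V_j\|_{L^1}\leq\frac92$ give
$$\|\Phi(g)\|\leq Ch\min\{s,s^\alpha\}.$$
Now suppose that $\|g\|_{L^q}=2^{-j/q}$. For $l\in\mathbb Z$, the set $\{2^l<|g|\leq2^{l+1}\}$ has measure at most $2^{-j}2^{-lq}$. Splitting $g$ according to these sets, we get
$$\|\Phi(g)\|\leq C\sum_{l\geq0}2^{l(1-q)}+C\sum_{l<0}2^{l(1-q\alpha)}.$$
Both series converge, since $q>1$ and $q\alpha<1$. Hence $\|\Phi(g)\|\leq C2^{j/q}\|g\|_{L^q}$ for every $g\in L^q(\mathbb T)$, with $C$ independent of $j$.

Taking $g=W_j*p$, we find that $\|(W_j*p)(T)\|\leq C2^{j/q}\|p\|_{L^q}$. Since $W_j*p=0$ when $2^j\geq2n$, summation over $j$ finishes the proof.
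\end{proof}

\subsection{Ces\`aro means}
For $0<\beta\leq1$, the Ces\`aro means of order $\beta$ are the operators $\sigma_n^\beta(T)$, where
$$\sigma_n^\beta(z)=\binom{n+\beta}n^{-1}\sum_{j=0}^n\binom{j+\beta-1}jz^{n-j}.$$
Thus $\sigma_n^\beta(1)=1$, and $\sigma_n^1(T)=\frac1{n+1}\sum_{k=0}^nT^k$.

\begin{thm}\label{ergodic}
Let $\alpha<\beta\leq1$.
\begin{enumerate}
\item[(a)] $\|\sigma_n^\beta(e^{i\theta}T)\|\leq C$ for all $n$ and $\theta$.
\item[(b)] $T$ is uniformly Kreiss bounded.
\item[(c)] $X=\ker(I-T)\oplus\overline{\ran}(I-T)$, and $\sigma_n^\beta(T)$ converges strongly to the projection onto the first summand.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Choose $q$ with $1/\beta<q<1/\alpha$. By \eqref{cesaro}, $\|\sigma_n^\beta\|_{L^q}\leq C(n+1)^{-1/q}$. Apply Theorem \ref{Lq} to the polynomial $\sigma_n^\beta(e^{i\theta}z)$.

(b) Write $\zeta^{-1}=se^{i\theta}$ with $0<s<1$, and put $S=e^{i\theta}T$. Summation by parts gives
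$$\sum_{k=0}^ns^kS^k=\sum_{k=0}^{n-1}(s^k-s^{k+1})(k+1)\sigma_k^1(S)+s^n(n+1)\sigma_n^1(S).$$
The scalar coefficients on the right are positive, and their sum is $\sum_{k=0}^ns^k$. By (a),
$$\Big\|\sum_{k=0}^n\zeta^{-k-1}T^k\Big\|\leq\frac{Cs}{1-s}=\frac C{|\zeta|-1}.$$

(c) By \eqref{cesaro} and Corollary \ref{rational},
\begin{equation}\label{decay}
\|(I-T)\sigma_n^\beta(T)\|\leq C(n+1)^{\alpha-\beta}\longrightarrow0.
\end{equation}
Together with (a), this shows that $\sigma_n^\beta(T)\to0$ strongly on $\overline{\ran}(I-T)$. On $\ker(I-T)$ the means equal the identity. In particular, the two subspaces meet only in $0$. Let $x\in X$. Since $X$ is reflexive, the bounded sequence $\sigma_n^\beta(T)x$ has a weak cluster point $y$, and $Ty=y$ by \eqref{decay}. The polynomial $1-\sigma_n^\beta$ is divisible by $1-z$. Hence $x-y$ lies in the weak closure of $\ran(I-T)$, which is its norm closure.
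\end{proof}

\begin{rem}
No single $\beta<1$ serves for all Kreiss bounded operators, even on a Hilbert space. Indeed,
$$\sum_{n\geq0}T^nz^n=(1-z)^\beta\sum_{n\geq0}\binom{n+\beta}n\sigma_n^\beta(T)z^n,$$
and $(1-z)^\beta$ has absolutely summable coefficients. So bounded means of order $\beta$ force $\|T^n\|=O(n^\beta)$. For each $\beta<1$, there are Kreiss bounded Hilbert space operators for which this fails \cite{STW,BoM}.
\end{rem}

\subsection{Semigroups}
Since the constants depend on $T$ only through $K$, the results pass to continuous time.

\begin{cor}\label{semigroup}
Let $A$ generate a $C_0$-semigroup $S$ on $X$. Suppose that $(\lambda-A)^{-1}$ exists and has norm at most $K/\operatorname{Re}\lambda$ whenever $\operatorname{Re}\lambda>0$. Then the averages $\frac1t\int_0^tS(s)\,ds$ are uniformly bounded and converge strongly as $t\to\infty$.
\end{cor}

\begin{proof}
For $h>0$, put $T_h=(I-hA)^{-1}$. The identity
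$$(\zeta-T_h)^{-1}=\zeta^{-1}I+\zeta^{-2}(1-\zeta^{-1}-hA)^{-1},\qquad|\zeta|>1,$$
shows that $T_h$ is Kreiss bounded with constant $K$. Fix $1<q<1/\alpha$, $t\geq0$ and $\tau>0$. For $h\leq\tau$, let $p_h(z)=h\sum_{t<kh\leq t+\tau}z^k$. Its degree is at most $(t+\tau)/h$, and $\|p_h\|_{L^q}\leq Ch(\tau/h)^{1-1/q}$ by \eqref{cesaro} with $\beta=1$. By the exponential formula, $T_h^kx-S(kh)x\to0$ as $h\to0$, uniformly for bounded $kh$. So Theorem \ref{Lq} gives, in the limit,
$$\Big\|\int_t^{t+\tau}S(s)\,ds\Big\|\leq C(t+\tau)^{1/q}\tau^{1-1/q}.$$
The case $t=0$ bounds the averages. Moreover,
$$\frac1t\int_0^tS(s)(S(\tau)-I)\,ds=\frac1t\Big(\int_t^{t+\tau}S(s)\,ds-\int_0^\tau S(s)\,ds\Big)\longrightarrow0$$
for each $\tau$. Hence the averages tend strongly to $0$ on $\overline{\ran}\,A$. They equal the identity on $\ker A$. Finally, $X=\ker A\oplus\overline{\ran}\,A$ by Theorem \ref{ergodic}(c) for $T_1$.
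\end{proof}

\section{The underlying space is not super-reflexive}
We now show that the hypothesis on the space cannot be relaxed. The examples have the block form used in \cite{BM1,Ko,Ha} to build homogeneous operators. Its useful feature is that the functional calculus preserves it:
\begin{equation}\label{block}
T=\begin{bmatrix}D_1&D_1-D_2\\0&D_2\end{bmatrix}\quad\Longrightarrow\quad g(T)=\begin{bmatrix}g(D_1)&g(D_1)-g(D_2)\\0&g(D_2)\end{bmatrix}.
\end{equation}
Indeed, $\left[\begin{smallmatrix}I&I\\0&I\end{smallmatrix}\right]$ conjugates $T$ to $D_1\oplus D_2$. We place different norms on the two summands. Pairing two bases in this manner is a familiar source of conditional bases; compare \cite{MS,STW,AAW}.

\begin{prop}\label{converse}
Suppose that $X$ is not super-reflexive. There are constants $K\geq1$ and $c_0>0$ with the following property. For every $n\geq2$, some $2n$-dimensional subspace of $X$ carries a Kreiss bounded operator $T_n$, with constant $K$, such that
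$$\|T_n^{2n}\|\geq c_0n,\qquad\|\sigma_{2n-1}^1(T_n)\|\geq c_0\log n.$$
\end{prop}

\begin{proof}
Let $Z$ be a non-reflexive space which is finitely representable in $X$. It suffices to construct the operators on subspaces of $Z$. Take $(e_i)$ and $f$ as in Theorem \ref{known}(c). Let $P_k$ be the partial sum projections of $(e_i)$, with $P_0=0$, and put $e_0=0$. For $1\leq j\leq n$, set
$$u_j=e_{n+j},\qquad d_j=e_j-e_{j-1}.$$
Let $Y_1$ be the span of the $u_j$ and $Y_2$ the span of the $d_j$. The following maps have norms bounded independently of $n$, $j$ and $k$:
\begin{enumerate}
\item[(i)] the projection $P_n$ of $Y_1\oplus Y_2$ onto $Y_2$;
\item[(ii)] the partial sum projections of $(u_j)$, which are restrictions of $P_{n+k}$;
\item[(iii)] the partial sum projections of $(d_j)$, which are $y\mapsto P_ky+f(y-P_ky)e_k$;
\item[(iv)] the coordinate functionals of $(d_j)$, which are $y\mapsto f(y-P_{j-1}y)$.
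\end{enumerate}

Identify $Y_1$ and $Y_2$ with $\mathbb C^n$ through these bases. Let $\xi=e^{i\pi/(2n)}$, and define $T_n$ on $Y_1\oplus Y_2$ by \eqref{block} with
$$D_1=\operatorname{diag}(\xi^{2j-1})_{j=1}^n,\qquad D_2=\operatorname{diag}(\xi^{2j})_{j=1}^n.$$
Estimate the diagonal entries of $g(T_n)$ by summation by parts, using (ii) and (iii). Estimate the corner by the triangle inequality, using (iv). With (i), this gives
$$\|g(T_n)\|\leq C\big(\|g\|_{L^\infty}+\operatorname{Var}_{\mathbb T}g\big),$$
where $C$ is independent of $n$. For $g(z)=(\zeta-z)^{-1}$, $|\zeta|>1$, the two terms are $1/(|\zeta|-1)$ and $2\pi/(|\zeta|^2-1)$. So the $T_n$ are Kreiss bounded with a common constant.

The functional $\ell=f\circ(I-P_n)$ equals $1$ on each $u_j$ and vanishes on $Y_2$. Both $\ell$ and the vector $e_n=d_1+\dots+d_n$ are bounded independently of $n$. By \eqref{block},
$$\ell\big(g(T_n)e_n\big)=\sum_{j=1}^n\big(g(\xi^{2j-1})-g(\xi^{2j})\big).$$
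For $g=z^{2n}$, the sum is $-2n$. For $g=\sigma_{2n-1}^1$, we have $g(\xi^{2j})=0$ and $g(\xi^{2j-1})=\frac1{n(1-\xi^{2j-1})}$. The imaginary part of the sum is then
$$\frac1{2n}\sum_{j=1}^n\cot\frac{(2j-1)\pi}{4n}\geq\frac12\sum_{2j-1\leq n}\frac1{2j-1}\geq\frac14\log n,$$
because all the cotangents are positive and $\cot x\geq\frac\pi{4x}$ for $0<x\leq\frac\pi4$.
\end{proof}

\begin{cor}\label{sum}
If $X$ is not super-reflexive, some reflexive closed subspace of $\ell^2(X)$ carries a Kreiss bounded operator $T$ with unbounded Ces\`aro means and with $\limsup\|T^n\|/n>0$.
\end{cor}

\begin{proof}
Take $T=\bigoplus_nT_n$ on the $\ell^2$-sum of the subspaces in Proposition \ref{converse}.
\end{proof}

\section{Conclusion}
Parts (a) and (b) below are Theorem \ref{ergodic}, Corollary \ref{rational} and Theorem \ref{Lq}. If $X$ is super-reflexive, then by Theorem \ref{known} so is every closed subspace of $\ell^2(X)$. This gives one direction of (c). The other is Corollary \ref{sum}, since an operator with unbounded Ces\`aro means is not mean ergodic and, by \cite{MSZ}, not uniformly Kreiss bounded.

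\begin{mainT}
$(a)$ Every Kreiss bounded operator $T$ on a Hilbert space, or on any super-reflexive Banach space, is uniformly Kreiss bounded and mean ergodic. Its Ces\`aro means of some order $\beta<1$ already converge strongly.

$(b)$ For such an operator there is $\alpha\in(0,1)$, depending only on the space and the Kreiss constant, such that
$$\|r(T)\|\leq Cn^\alpha\|r\|_{L^\infty},\qquad\|p(T)\|\leq C_q\,n^{1/q}\|p\|_{L^q}\quad(1<q<1/\alpha)$$
for all rational functions $r$ without poles in $\overline\D$ and all polynomials $p$, of degree at most $n$, $n\geq1$.

$(c)$ A Banach space $X$ is super-reflexive if and only if every Kreiss bounded operator on a closed subspace of $\ell^2(X)$ is mean ergodic. The same is true with mean ergodicity replaced by uniform Kreiss boundedness, or by the condition $\|T^n\|=o(n)$.
\end{mainT}

\appendix
\section{Computations}
Let $\chi_0$ be the cut-off function of Section 3, extended by $\chi_0(\infty)=0$, and put $\kappa=\sup|\dbar\chi_0|$.

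\subsection*{(I)}
Let $r$ be a rational function of degree at most $n$ with no poles in $\overline\D$. Choose a Blaschke product $b$ of degree $n$ whose poles on the sphere include those of $r$, counted with multiplicity. If $r$ is a polynomial, take $b=z^n$. The maximum principle for $r/b$ gives $|r|\leq\|r\|_{L^\infty}|b|$ outside $\D$. Define $F=r\cdot(\chi_0\circ b)$, with the value $0$ at the poles of $b$. Then $F\in\E$, $F=r$ near $\overline\D$, and
\begin{equation}\label{ext}
\|F\|_\infty\leq3\|r\|_{L^\infty},\qquad|\dbar F|\leq\kappa\,|r|\,|b'|\,\mathbf 1_{\{2\leq|b|\leq3\}}.
\end{equation}

\subsection*{(II)}
We estimate $m(F)$ through an inequality of Dyn'kin \cite{Dy}, whose short proof is included. The function $b_1(z)=1/b(1/z)$ is a Blaschke product of degree $n$. Put
$$g=1-|b_1|^2,\qquad Q=\int_\D\frac{g^2}{(1-|z|^2)^2}\,dA.$$
The quotient $g/(1-|z|^2)$ is bounded on $\D$. So $Q$ is finite, and the vector field $g^2z/(1-|z|^2)$ tends to $0$ at $\mathbb T$. The field $z/(1-|z|^2)$ has divergence $2/(1-|z|^2)^2$. By the divergence theorem,
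$$Q=-\int_\D\frac{g\,(z\cdot\nabla g)}{1-|z|^2}\,dA\leq Q^{1/2}\Big(\int_\D|\nabla g|^2\,dA\Big)^{1/2}.$$
Since $b_1$ covers $\D$ exactly $n$ times, we obtain
$$Q\leq4\int_\D|b_1|^2|b_1'|^2\,dA=2\pi n,\qquad\int_\D|b_1'|^2\,dA=\pi n.$$
The substitution $\zeta=1/z$ and the Cauchy--Schwarz inequality now give
\begin{align*}
\int_{2\leq|b|\leq3}\frac{|b'(\zeta)|}{|\zeta|^2-1}\,dA(\zeta)
&=\int_{\frac13\leq|b_1|\leq\frac12}\frac{|b_1'|}{|b_1|^2(1-|z|^2)}\,dA(z)\\
&\leq12\int_\D\frac{|b_1'|\,g}{1-|z|^2}\,dA\leq12\sqrt2\,\pi n\leq54n.
\end{align*}
In view of \eqref{ext}, this proves
\begin{equation}\label{massr}
m(F)\leq162\,\kappa\,n\|r\|_{L^\infty}.
\end{equation}

\subsection*{(III)}
Let $r=p$ be a polynomial and $b=z^n$. The integral means of the polynomial $z^np(1/z)$ increase with the radius. Hence the mean of $|p|$ over $|\zeta|=s$ is at most $s^n\|p\|_{L^1}$ for $s\geq1$. Also $|b'|\leq3n$ where $2\leq|b|\leq3$. By \eqref{ext},
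\begin{equation}\label{massp}
m(F)\leq9\kappa n\|p\|_{L^1}\int_{2^{1/n}}^{3^{1/n}}\frac{2\pi s\,ds}{s^2-1}\leq(9\pi\kappa\log5)\,n\|p\|_{L^1}.
\end{equation}
The last step uses $3^{2/n}-1\leq4^{2/n}-1\leq5(2^{2/n}-1)$.

\subsection*{(IV)}
Let $0<\beta\leq1$. The numbers $a_j=\binom{j+\beta-1}j$ are positive, non-increasing and comparable to $(j+1)^{\beta-1}$, while $\binom{n+\beta}n$ is comparable to $(n+1)^\beta$. Let $0<|\theta|\leq\pi$. In the sum $\sum_{j=0}^na_je^{-ij\theta}$, the terms with $j\leq1/|\theta|$ contribute $O(|\theta|^{-\beta})$. By summation by parts, so do the remaining terms. Therefore
$$|\sigma_n^\beta(e^{i\theta})|\leq C\min\big\{1,\ ((n+1)|\theta|)^{-\beta}\big\}.$$
It follows that, for $q>1/\beta$,
\begin{equation}\label{cesaro}
\|\sigma_n^\beta\|_{L^q}\leq C(n+1)^{-1/q},\qquad\|(1-z)\sigma_n^\beta\|_{L^\infty}\leq C(n+1)^{-\beta}.
\end{equation}

\begin{thebibliography}{99}

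\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wojtaszczyk, \emph{Conditional quasi-greedy bases in non-superreflexive Banach spaces}, Constr. Approx. \textbf{49} (2019).

\bibitem{AS} A. Aleman and L. Suciu, \emph{On ergodic operator means in Banach spaces}, Integral Equations Operator Theory \textbf{85} (2016).

\bibitem{Ar} L. Arnold, \emph{Polynomial gaps below linear growth for Kreiss bounded semigroups and operators}, arXiv:2608.13397.

\bibitem{BM1} B. Bagchi and G. Misra, \emph{Homogeneous operators and projective representations of the M\"obius group: a survey}, Proc. Indian Acad. Sci. Math. Sci. \textbf{111} (2001).

\bibitem{BM2} B. Bagchi and G. Misra, \emph{The homogeneous shifts}, J. Funct. Anal. \textbf{204} (2003).

\bibitem{BBMP} T. Berm\'udez, A. Bonilla, V. M\"uller and A. Peris, \emph{Ces\`aro bounded operators in Banach spaces}, J. Anal. Math. \textbf{140} (2020).

\bibitem{BoM} A. Bonilla and V. M\"uller, \emph{Kreiss bounded and uniformly Kreiss bounded operators}, arXiv:1912.07931.

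\bibitem{CCEL} G. Cohen, C. Cuny, T. Eisner and M. Lin, \emph{Resolvent conditions and growth of powers of operators}, J. Math. Anal. Appl. \textbf{487} (2020).

\bibitem{CLR} C. Coine, M. Laforge and \'E. Ricard, \emph{Schur tests and estimates for positive semigroups on non commutative $L_p$}, arXiv:2609.09339.

\bibitem{Da} M. M. Day, \emph{Some more uniformly convex spaces}, Bull. Amer. Math. Soc. \textbf{47} (1941).

\bibitem{Dy} E. Dyn'kin, \emph{Inequalities for rational functions}, J. Approx. Theory \textbf{91} (1997).

\bibitem{En} P. Enflo, \emph{Banach spaces which can be given an equivalent uniformly convex norm}, Israel J. Math. \textbf{13} (1972).

\bibitem{Ga} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{GG} V. I. Gurarii and N. I. Gurarii, \emph{Bases in uniformly convex and uniformly smooth Banach spaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971).

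\bibitem{Ha} S. Hazra, \emph{Homogeneous $2$-shifts}, arXiv preprint, November 2017.

\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A \textbf{270} (1970).

\bibitem{Ja} R. C. James, \emph{Super-reflexive spaces with bases}, Pacific J. Math. \textbf{41} (1972).

\bibitem{Ko} A. Kor\'anyi, \emph{Homogeneous bilateral block shifts}, Proc. Indian Acad. Sci. Math. Sci. \textbf{124} (2014).

\bibitem{MS} C. A. McCarthy and J. Schwartz, \emph{On the norm of a finite Boolean algebra of projections, and applications to theorems of Kreiss and Morton}, Comm. Pure Appl. Math. \textbf{18} (1965).

\bibitem{MSZ} A. Montes-Rodr\'iguez, J. S\'anchez-\'Alvarez and J. Zem\'anek, \emph{Uniform Abel--Kreiss boundedness and the extremal behaviour of the Volterra operator}, Proc. London Math. Soc. \textbf{91} (2005).

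\bibitem{Ni} N. Nikolski, \emph{Sublinear dimension growth in the Kreiss Matrix Theorem}, St. Petersburg Math. J. \textbf{25} (2014).

\bibitem{Pe} A. Pe{\l}czy\'nski, \emph{A note on the paper of I. Singer ``Basic sequences and reflexivity of Banach spaces''}, Studia Math. \textbf{21} (1962).

\bibitem{Sh} A. L. Shields, \emph{On M\"obius bounded operators}, Acta Sci. Math. (Szeged) \textbf{40} (1978).

\bibitem{Si} I. Singer, \emph{Basic sequences and reflexivity of Banach spaces}, Studia Math. \textbf{21} (1962).

\bibitem{STW} M. N. Spijker, S. Tracogna and B. D. Welfert, \emph{About the sharpness of the stability estimates in the Kreiss matrix theorem}, Math. Comp. \textbf{72} (2003).

\bibitem{SW} J. C. Strikwerda and B. A. Wade, \emph{A survey of the Kreiss matrix theorem for power bounded families of matrices and its extensions}, Banach Center Publ. \textbf{38} (1997).

\bibitem{Vi} P. Vitse, \emph{Functional calculus under Kreiss type conditions}, Math. Nachr. \textbf{278} (2005).

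\end{thebibliography}

\end{document}
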